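\documentclass[aps,prl,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Selection and soft modes in marginally stable ecosystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altieri and Franz argued that the \emph{shielded} phase of the high-dimensional MacArthur model is marginally stable, and described its Hessian as an ordinary Wishart matrix. The surviving species, however, are selected by that same matrix. We solve the spectral problem with selection included, and without replicas. For binary strategies we prove the Marchenko--Pastur law in both phases and obtain the susceptibilities in closed form. We then determine the spectrum of relaxation rates $\omega$. Its density at zero is finite in the \emph{vulnerable} phase and diverges as $\sqrt{\ln(1/\omega)/\omega}$ in the shielded one. For Gaussian strategies, an exact finite-size law shows that the square Wishart description fails for the lowest modes. Although exactly $N$ species live on $N$ resources, these modes have the statistics of an $N\times(N+2)$ matrix. The probability of a rescaled gap below a small value $t$ is $t^{3/2}/6$ instead of $t^{1/2}$.
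\end{abstract}

\maketitle

\emph{Introduction} -- A community of many species competing for many resources can sit at the edge of stability without fine tuning. MacArthur's model \cite{MacArthur} is a simple setting in which to ask how. Using the replica method, Tikhonov and Monasson \cite{TM} found that its high-dimensional version has a vulnerable phase $\cV$ and a shielded phase $\cS$. In the latter there are as many survivors as resources. Altieri and Franz \cite{AF} identified $\cS$ with the isostatic regime of jamming \cite{FPUZ}. They predicted a gapless Marchenko--Pastur spectrum for the Hessian and a diverging susceptibility.

Two questions remain. First, the survivors are not a random sample of the pool, and selection is known to alter spectra in Lotka--Volterra communities \cite{Baron}. On which scales, then, is the Wishart description correct? Second, relaxation is governed by the Hessian weighted by the abundances. What trace does marginality leave in the relaxation rates?

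In this letter we answer both. Theorem~\ref{t1} proves the bulk prediction of Ref.~\cite{AF} and extends it to the whole phase diagram. Theorem~\ref{t2} gives the relaxation spectrum, whose singularity in $\cS$ is stronger than the Marchenko--Pastur one. Theorem~\ref{t3} shows, for Gaussian strategies, that selection changes the universality class of the lowest modes.

\medskip
\emph{Definition of the model} -- There are $N$ resources and $S$ species, with $S/N\to\alpha>0$. The abundances obey
\begin{equation}
\dot n_\mu=n_\mu\Delta_\mu,\qquad \Delta=\sigma(h-\one)-\epsilon x,\qquad h_i=R_i/T_i,\qquad T=\sigma^Tn .
\label{model}
\end{equation}
Here $\one$ is the all-ones vector, $\epsilon>0$, and the $x_\mu$ are standard Gaussians. The strategies $\sigma_{\mu i}$ are i.i.d., with mean $p\in(0,1)$ and variance $v=p(1-p)$. They are either \emph{binary}, as in Refs.~\cite{TM,AF}, or \emph{Gaussian}. We write $\sigma_{\mu i}=p+\sqrt v\,\xi_{\mu i}$ and $G=\xi/\sqrt N$. The supplies are $R_i=1+r_i/\sqrt N$, where the $r_i$ are centered Gaussians of variance $\delta R^2\ge0$. This is the scaling in which the transition occurs \cite{TM,LE}. All the disorder variables are independent.

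The surplus $\Delta$ is the gradient of the concave Lyapunov function $F(n)=\sum_i(R_i\ln T_i-T_i)-\epsilon x\cdot n$. The \emph{equilibrium} is its maximizer over $n\ge0$, $T>0$, and is characterized by
\begin{equation}
n\ge0,\qquad\Delta\le0,\qquad n\cdot\Delta=0 .
\label{kkt}
\end{equation}
It exists with high probability (w.h.p.), meaning with probability tending to one. Indeed, w.h.p.\ the supplies, the column sums of $\sigma$ and the requirements $\sum_i\sigma_{\mu i}+\epsilon x_\mu$ are all positive. It is almost surely unique, because $\max F$ is convex in $x$, hence differentiable almost everywhere, and each maximizer provides a subgradient $-\epsilon n$.

Let $B$ be the set of survivors, $K=|B|$, and $A$ the $K\times N$ matrix of their strategies. We study
\begin{equation}
\cH=\frac{AWA^T}{vN},\qquad W=\diag(h_i^2/R_i),\qquad \mathcal J=\diag(vNn_B)\,\cH .
\end{equation}
The matrix $\cH$ is the normalized Hessian of $-F$ on the survivors, with eigenvalues $\lambda_1\le\dots\le\lambda_K$. Small perturbations of the survivors obey $\delta\dot n=-\mathcal J\delta n$, so the eigenvalues $\omega_k$ of $\mathcal J$ are the relaxation rates.

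Below, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the operator norm, and $c,C$ are positive constants independent of $N$. We use freely the standard bound $\|G\|\le C$, which holds w.h.p.

\medskip
\emph{Previous results} -- Let $Z$ be a standard Gaussian and set
\[
H(z)=\Prob(Z>z),\qquad J(z)=\E(Z-z)_+,\qquad I(z)=\E(Z-z)_+^2=H-zJ .
\]
The replica equations of Ref.~\cite{TM} reduce to one equation for a threshold $z$ with $\alpha H(z)<1$:
\begin{equation}
[1-\alpha H(z)]^2L(z)=\epsilon^2,\qquad L=(1-p)^2\,\frac{1-\alpha I}{(\alpha J)^2}-v\,\delta R^2 .
\label{scalar}
\end{equation}
We put $\phi=\alpha H(z)$, $a_0=(1-p)/[\alpha J(z)]$ and $\psi=a_0(1-\phi)$. Then (\ref{scalar}) reads
\begin{equation}
\psi^2(1-\alpha I)=\epsilon^2+(1-\phi)^2v\,\delta R^2 .
\label{psi}
\end{equation}

The function $L$ is negative for very negative $z$, satisfies $L'>0$ wherever $L\ge0$, and tends to $+\infty$. It therefore has a single zero $z_1$. Define $z_0$ by $\alpha H(z_0)=1$, with $z_0=-\infty$ if $\alpha\le1$. For $z>\max(z_0,z_1)$ the left side of (\ref{scalar}) increases from $0$ to $\infty$. So the solution is unique, and it tends to $\max(z_0,z_1)$ as $\epsilon\to0$.

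The phase $\cV$ is $z_1>z_0$, where $\phi$ stays below one. The phase $\cS$ is $z_0>z_1$, or equivalently
\begin{equation}
\alpha>2,\qquad \frac{p}{1-p}\,\delta R^2<\frac{z_0}{\alpha J(z_0)} .
\label{shield}
\end{equation}
Expanding (\ref{scalar}) gives $1-\phi\propto\epsilon$ inside $\cS$ and $1-\phi\propto\epsilon^{2/3}$ on the transition line.

Ref.~\cite{AF} obtained the spectrum of $\cH$ for $h_i\simeq1$ by treating the entries of $A$ as independent. It left the spectrum in $\cV$ undetermined and analyzed the replicon instead. Later, Landmann and Engel \cite{LE} recovered (\ref{shield}) by replicas, as the condition for $\sigma^Tn=R$ to have a nonnegative solution. Marchenko--Pastur spectra have been found by cavity and numerical methods in related models \cite{Cui}. The effect of abundances on random community matrices is studied in Refs.~\cite{Gibbs,Stone}.

Rigorous results exist for the abundances in Lotka--Volterra systems \cite{Akjouj} and for Hessians of smooth empirical risks \cite{Asgari}. We know of none for the model (\ref{model}), where $F$ is neither quadratic nor, for $S>N$, strictly concave.

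\medskip
\emph{Marginal stability analysis} -- We first take $N\to\infty$ at fixed $\epsilon$, as in Ref.~\cite{TM}.

\begin{theorem}\label{t1}
For binary or Gaussian strategies and all $\alpha$, $p$, $\delta R^2$ and $\epsilon>0$, the following limits hold in probability.

(i) The empirical law of $(vNn_\mu,\Delta_\mu)$ converges to the law of $\big(a_0(Z-z)_+,\,-\psi(z-Z)_+\big)$. Moreover $K/N\to\phi$ and $\max_i|h_i-1|\to0$.

(ii) The measure $N^{-1}\sum_k\delta_{\lambda_k}$ converges weakly to the density
\begin{equation}
\rho(\lambda)=\frac{\sqrt{(\lambda-\lambda_-)(\lambda_+-\lambda)}}{2\pi\lambda},\qquad\lambda_\pm=(1\pm\sqrt\phi)^2 .
\label{mp}
\end{equation}

(iii) W.h.p.\ $\lambda_1\ge c$, and
\begin{equation}
\frac1N\Tr\cH^{-1}\to\frac{\phi}{1-\phi},\qquad\frac1N\Tr\cH^{-2}\to\frac{\phi}{(1-\phi)^3}.
\label{susc}
\end{equation}
\end{theorem}

The matrix $-\cH^{-1}$ is the response of $vNn_B$ to the requirements, so the second trace is a spin-glass susceptibility. As $\epsilon\to0$, it stays finite in $\cV$, diverges as $\epsilon^{-2}$ on the transition line, and diverges as $\epsilon^{-3}$ in $\cS$. In the same three cases the edge $\lambda_-$ stays positive, vanishes as $\epsilon^{4/3}$, and vanishes as $\epsilon^2$.

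We handle selection through two estimates that hold for all subcommunities at once. The first adapts the net argument of Ref.~\cite{RV}. Let $\Pi$ be the projector orthogonal to $\one$ in $\mathbb R^N$.

\begin{lemma}\label{l1}
Fix $\gamma\in(0,1)$. W.h.p., for every set $B_0$ of at most $(1-\gamma)N$ species and every $d\in\mathbb R^S$,
\[
\sqrt N\,|d|\le C\Big(|\Pi\sigma^Td|+\sum_{\mu\notin B_0}|d_\mu|\Big).
\]
\end{lemma}

\emph{Proof.} We first show that $|\Pi\sigma^Td|\ge c\sqrt N$ for all unit $d$ with at most $(1-\gamma/2)N$ nonzero entries. We have $|\Pi\sigma^Td|=\sqrt v\min_{|b|\le C}|\xi^Td-b\one|$. For fixed $d$, the entries of $\xi^Td$ are independent copies of a centered variable $X$ with variance one and bounded fourth moment.

The Paley--Zygmund inequality gives $\Prob(|X-b|>c)\ge c$ for every $b$. Chernoff's bound then gives $\Prob(|\xi^Td-b\one|\le c\sqrt N)\le e^{-cN}$. The pairs $(d,b)$ in which $d$ has at most $\theta N$ nonzero entries admit a $\theta$-net of size $e^{CN\theta\ln(1/\theta)}$. Fix $\theta$ small. A union bound and $\|\xi\|\le C\sqrt N$ prove the claim for every unit $d$ within distance $\theta$ of a vector with at most $\theta N$ nonzero entries.

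For any other unit $d$, deleting the $\theta N$ largest entries leaves a vector of norm at least $\theta$ whose entries are $O(N^{-1/2})$. Conditioning on the deleted terms, the Berry--Esseen theorem gives $\sup_b\Prob(|X-b|\le t)\le C(t+N^{-1/2})$. If $|\xi^Td-b\one|\le\eta\sqrt N$, then at least $(1-\gamma/4)N$ entries of this vector have modulus at most $2\eta/\sqrt\gamma$. For large $N$ this has probability at most $2^N(C\eta)^{(1-\gamma/4)N}$. The remaining pairs $(d,b)$ contain a $c\eta$-net of size at most $2^S(C/\eta)^{(1-\gamma/2)N+1}$. For small $\eta$ the product of these two bounds tends to zero, which proves the claim.

For general $d$, let $d'$ retain the entries in $B_0$ and the $\gamma N/2$ largest entries outside it. Then $|d-d'|\le CN^{-1/2}\sum_{\mu\notin B_0}|d_\mu|$. Apply the claim to $d'$ and use $\|\Pi\sigma^T\|\le C\sqrt N$. $\square$

The second estimate uses concentration of the spectrum at speed $N^2$, as in Ref.~\cite{GZ}.

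\begin{lemma}\label{l2}
Let $a\in[0,\infty)^S$ depend on $\xi$ in an arbitrary way, and let its empirical law converge in probability to a fixed law $\nu$. Then the spectral law of $G^T\diag(a)G$ converges in probability. The transform $g(s)=\lim N^{-1}\Tr[G^T\diag(a)G+s]^{-1}$ is the Stieltjes-transform solution of
\begin{equation}
\frac1g=s+\alpha\int\frac{a\,\nu(da)}{1+ag}.
\label{gmp}
\end{equation}
\end{lemma}

\emph{Proof.} For deterministic $a$ this is the Marchenko--Pastur theorem \cite{MP}, whose limit depends continuously on $\nu$. Setting the entries $a_\mu>M$ to zero changes the matrix by a rank at most equal to their number. Rounding the others to a grid of mesh $\theta$ changes it by at most $C\theta$ in norm. We may thus assume that $a$ belongs to a deterministic set of $e^{CN}$ vectors with entries in $[0,M]$.

For one such vector, let $s_1,\dots,s_N$ be the singular values of $\diag(\sqrt a)G$. For $b\ge0$, the function $N^{-1}\sum_j(s_j-b)_+$ is convex in $\xi$, with Lipschitz constant $\sqrt M/N$. By Talagrand's inequality, or by Gaussian concentration, it deviates from its mean by more than $t$ with probability at most $Ce^{-cN^2t^2}$. This bound survives the union over $e^{CN}$ vectors. The means converge by the deterministic case, since the second moments of the $s_j$ are bounded. Convergence for all rational $b$ implies weak convergence. $\square$

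\emph{Proof of Theorem~\ref{t1}.} We construct an approximate equilibrium by message passing and show that the true one is close to it. This strategy is due to Bayati and Montanari \cite{BM}, builds on Bolthausen's iteration \cite{Bolthausen}, and was brought to ecology in Ref.~\cite{Akjouj}.

\emph{Step 1: the iteration.} Put $\kappa=1-\phi$. Let $U^0\in\mathbb R^N$ have independent centered Gaussian entries of variance $\psi^2-\epsilon^2$, which is positive by (\ref{psi}). Starting from $y^0=GU^0$, define
\begin{gather*}
Z^t=(y^t-\epsilon x)/\psi,\qquad a^t=a_0(Z^t-z)_+,\qquad w^t=G^Ta^t-(\phi/\kappa)U^t,\\
U^{t+1}=\kappa(\sqrt v\,r-w^t),\qquad y^{t+1}=GU^{t+1}+\kappa a^t .
\end{gather*}
We use the state evolution theorem for rectangular white-noise matrices \cite{WZF}. It covers i.i.d.\ sub-Gaussian entries and Lipschitz updates with their Onsager terms. Here the Onsager coefficients are $\alpha\,\E[\partial a^t/\partial y^t]=\phi/\kappa$ and $\partial U^{t+1}/\partial w^t=-\kappa$. The theorem states that, for fixed $t$, the empirical laws of $(x,y^0,\dots,y^t)$ and $(r,U^0,w^0,\dots,w^t)$ converge in Wasserstein-2 distance. In the limit, the $y^s$ are jointly Gaussian and independent of $x$, and the $w^s$ are jointly Gaussian and independent of $(r,U^0)$. They are centered, with
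\[
\E y^sy^t=\E U^sU^t,\qquad \E w^sw^t=\alpha\,\E a^sa^t .
\]
The theorem requires these covariance matrices to be nonsingular, which we check next.

By (\ref{psi}) and induction, each limiting $Z^t$ is a standard Gaussian, and $\E Z^{s+1}Z^{t+1}=\Psi(\E Z^sZ^t)$. Here
\[
\Psi(q)=1-\alpha I+\alpha\,\E\big[(Z-z)_+(Z'-z)_+\big],
\]
where $Z,Z'$ are standard Gaussians with correlation $q$. We have $\Psi(1)=1$. Gaussian integration by parts gives $\Psi'(q)=\alpha\Prob(Z>z,Z'>z)\in(0,\phi]$ on $[0,1]$. Hence $\E Z^sZ^t=q_s$ for $s<t$, where $q_0=\epsilon^2/\psi^2$ and $q_{s+1}=\Psi(q_s)$. The $q_s$ increase, and $0<1-q_s\le\phi^s$.

Each covariance matrix is therefore a positive diagonal matrix plus a matrix $(m_{\min(s,t)})$ with $m_s\ge0$ nondecreasing. So it is positive definite. We also obtain $\E(y^{t+1}-y^t)^2=\E(U^{t+1}-U^t)^2\le2\psi^2\phi^t$.

Set $\hat\Delta=-\psi(z-Z^t)_+$. The definitions give the identities
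\[
\sqrt v\,r-G^Ta^t=U^{t+1}+\frac\phi\kappa(U^{t+1}-U^t),\qquad
GU^{t+1}-z\psi\one-\epsilon x=\hat\Delta+y^{t+1}-y^t .
\]
Consequently, w.h.p.,
\begin{equation}
\big|G(\sqrt v\,r-G^Ta^t)-z\psi\one-\epsilon x-\hat\Delta\big|\le C\phi^{t/2}\sqrt N .
\label{resid}
\end{equation}
Here and in the rest of this proof the constants do not depend on $t$.

\emph{Step 2: a trial community.} Let $n'=a^t/(p\,\one\cdot a^t)$. Since $\one\cdot a^t/N\to\alpha a_0J=1-p$, we have
\[
\sigma^Tn'=\one+(1+o(1))\,G^Ta^t/\sqrt{vN}.
\]
The empirical law of $G^Ta^t$ converges in Wasserstein-2 distance to a centered law. Its entries are thus uniformly $o(\sqrt N)$, and their sum is $o(N)$. The availabilities produced by $n'$ therefore equal
\begin{equation}
\one+(\sqrt v\,r-G^Ta^t)/\sqrt{vN}
\label{trial}
\end{equation}
up to a vector of norm $o(1)$, and their sum is $N+o(\sqrt N)$.

Rescale $n'$ by a factor $1+o(N^{-1/2})$ so that this sum is exactly $N-z\psi/p$. Denote the result by $\tilde n$, with demand $\tilde T$, availabilities $\tilde h$ and surplus $\tilde\Delta$. The vector $\tilde h$ still equals (\ref{trial}) up to $o(1)$ in norm. Also $\tilde\Delta=\sqrt{vN}\,G(\tilde h-\one)-z\psi\one-\epsilon x$. By (\ref{resid}),
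\[
\tilde\Delta=\hat\Delta+e,\qquad|e|\le\eta\sqrt N,\qquad\eta=C\phi^{t/2},
\]
while $\hat\Delta\le0$ and $\tilde n\cdot\hat\Delta=0$.

\emph{Step 3: comparison with the equilibrium.} Let $d=n-\tilde n$ and $X=\sqrt N|d|$. We have $d\cdot(\Delta-\tilde\Delta)=(T-\tilde T)\cdot(h-\tilde h)$. Using (\ref{kkt}), this becomes
\begin{equation}
\sum_iR_i\frac{(T_i-\tilde T_i)^2}{T_i\tilde T_i}+\sum_\mu\tilde n_\mu|\Delta_\mu|+\sum_\mu n_\mu|\hat\Delta_\mu|=d\cdot e\le\eta X .
\label{mono}
\end{equation}
Since $R_i$ and $\tilde T_i$ tend to one uniformly, the first sum is at least $c|\sigma^Td|^2/(1+|\sigma^Td|)$. Hence $|\sigma^Td|\le C(\eta X+\sqrt{\eta X})$.

Choose $\theta,\gamma>0$ with $\alpha H(z-\theta)<1-\gamma$. The set $B_0=\{\mu:Z^t_\mu>z-\theta\}$ has at most $(1-\gamma)N$ elements w.h.p. Outside it, $d_\mu=n_\mu$ and $|\hat\Delta_\mu|\ge\theta\psi$. So (\ref{mono}) gives $\sum_{\mu\notin B_0}|d_\mu|\le C\eta X$. Lemma~\ref{l1} now yields $X\le C(\eta X+\sqrt{\eta X})$. For large $t$ we conclude that
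\[
X\le C\eta,\qquad|T-\tilde T|\le C\eta,\qquad|h-\tilde h|\le C\eta .
\]

It follows that $\Delta-\hat\Delta=b\one+e'$, where $b=p\,\one\cdot(h-\tilde h)$ and $|e'|\le C\eta\sqrt N$. Take the scalar product with $\tilde n$. We have $\one\cdot\tilde n\to1/p$ and $|\tilde n|\le C/\sqrt N$, and $|\tilde n\cdot\Delta|\le C\eta^2$ by (\ref{mono}). Therefore $|b|\le C\eta$.

Thus $(vNn,\Delta)$ lies within $C\eta\sqrt N$ of $(a^t,\hat\Delta)$. Letting $N\to\infty$ and then $t\to\infty$ proves the limit law in (i), as well as $\max_i|h_i-1|\to0$. Asymptotically, at least a fraction $H(z)$ of the species have $n_\mu>0$, and at least a fraction $1-H(z)$ have $\Delta_\mu<0$. These sets are disjoint, so $K/N\to\phi$.

\emph{Step 4: the spectrum.} By (i), $W$ tends to the identity in norm, in both phases. Removing it changes each eigenvalue by a factor $1+o(1)$. Furthermore, $A/\sqrt{vN}$ differs from the rows of $G$ in $B$ by a matrix of rank one. Lemma~\ref{l2}, with $a$ the indicator of $B$, gives (\ref{mp}) once the $N-K$ trivial zeros are discarded. Lemma~\ref{l1} with $B_0=B$ gives $\lambda_1\ge c$. Hence the traces converge to the inverse moments of (\ref{mp}), which are the values in (\ref{susc}). $\square$

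\medskip
\emph{Relaxation spectrum} -- By Theorem~\ref{t1}, the rescaled abundances $a=vNn_\mu$ of the survivors have, per resource, the density
\[
f(a)=\frac{\alpha}{a_0\sqrt{2\pi}}\,e^{-(z+a/a_0)^2/2},\qquad a>0 .
\]
Since $f_0=f(0)$ is positive, many survivors are rare, and rare species relax slowly \cite{Stone}. In $\cS$ this effect combines with the soft modes of $\cH$.

\begin{theorem}\label{t2}
Under the assumptions of Theorem~\ref{t1}, $N^{-1}\sum_k\delta_{\omega_k}$ converges weakly in probability to a density $D(\omega)$. The function $g(s)=(1-\phi)/s+\int D(\omega)\,d\omega/(\omega+s)$ solves
\begin{equation}
sg=1-\phi+\Lambda(g),\qquad\Lambda(g)=\int_0^\infty\frac{f(a)\,da}{1+ag}.
\label{rates}
\end{equation}
As $\epsilon\to0$, $D$ converges weakly to the solution with $z=\max(z_0,z_1)$. As $\omega\to0$,
\begin{equation}
D(\omega)\sim\begin{cases}
\dfrac{f_0}{1-\phi}&\text{for $\epsilon>0$, and in $\cV$ at $\epsilon=0^+$},\\[3mm]
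\dfrac1\pi\sqrt{\dfrac{f_0\ln(1/\omega)}{2\omega}}&\text{in $\cS$ and on the transition line at $\epsilon=0^+$}.
\end{cases}
\label{low}
\end{equation}
\end{theorem}

\emph{Proof.} With $a=vNn$, the matrix $\mathcal J$ is similar to $\diag(\sqrt{a_B})\,\cH\,\diag(\sqrt{a_B})$. We remove $W$ and the rank-one mean as in Step 4, and apply Lemma~\ref{l2}. Multiplying (\ref{gmp}) by $g$ gives (\ref{rates}). The limit $\epsilon\to0$ follows from continuity in $\nu$. Any limit law in Lemma~\ref{l2} has a continuous density on $(0,\infty)$, equal to $-\pi^{-1}\mathrm{Im}\,g(-\omega+i0)$ \cite{SC}.

Let $s\to0$ with $\mathrm{Im}\,s>0$, so that $\mathrm{Im}\,g<0$. We claim that $|g|\to\infty$. Otherwise $g\to g_*$ along a sequence, and $1-\phi+\Lambda(g)\to0$. Each possible $g_*$ contradicts this:
\begin{itemize}
\item If $\mathrm{Im}\,g_*<0$, then $\mathrm{Im}\,\Lambda(g_*)>0$.
\item If $g_*<0$, then $\mathrm{Im}\,\Lambda(g)\to\pi f(1/|g_*|)/|g_*|>0$.
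\item If $g_*\ge0$, then $\Lambda(g)$ has a positive limit. For $g_*=0$ this limit is $\phi$, since $f$ and $f'$ decay rapidly.
\end{itemize}

Next write
\[
g\Lambda(g)=f_0\ln(1+g)+\int_0^\infty\frac{f(a)-f_0\,1_{a<1}}{a+1/g}\,da .
\]
The numerator, extended by zero to $a<0$, is Lipschitz near the origin and vanishes there. Its Cauchy transform is therefore continuous at the origin. Thus $g\Lambda(g)=f_0\ln g+c_1+o(1)$ as $|g|\to\infty$, uniformly in $\arg g$, with $c_1$ real. In particular $sg\to1-\phi$. The atom at zero is then exhausted by the $N-K$ trivial eigenvalues.

If $\phi<1$, then $sg=1-\phi+O(\ln|g|/|g|)$, and
\[
g-\frac{1-\phi}{s}=\frac{g\Lambda(g)}{sg}=\frac{f_0\ln[(1-\phi)/s]+c_1}{1-\phi}+o(1).
\]
If $\phi=1$, then $sg^2=f_0\ln|g|+O(1)$. This forces $\ln|g|\sim\frac12\ln(1/|s|)$, and hence $g^2\sim f_0\ln(1/|s|)/(2s)$. Setting $s=-\omega+i0$ in each case gives (\ref{low}). $\square$

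The self-response $\lim_NN^{-1}\Tr e^{-t\mathcal J}$ is the Laplace transform of $D$. By (\ref{low}) it decays as $f_0/[(1-\phi)t]$ in $\cV$, and as $\sqrt{f_0\ln t/(2\pi t)}$ in $\cS$. Relaxation is therefore algebraic even where the Hessian is gapped. Marginality changes the exponent and adds a logarithm.

\medskip
\emph{Lowest modes at isostaticity} -- In $\cS$ the lowest eigenvalues of $\cH$ are of order $N^{-2}$, far below the resolution of Lemma~\ref{l2}. For Gaussian strategies we can reach this scale.

Let $\cW_m(k)$ be the Wishart law, that is, the law of $M=YY^T$ for a standard Gaussian $m\times k$ matrix $Y$. Its density is proportional to $(\det M)^{(k-m-1)/2}e^{-\Tr M/2}$. Reweighting it by $\det M$ thus replaces $k$ by $k+2$.

Determinant weights of this kind are classical in stochastic geometry \cite{Miles}. The closest work is that of Zhang and Li \cite{ZL}. They compute the law of a Gaussian matrix conditioned on the optimizers and active sets of linear programs, and couple it to a Gaussian matrix with vanishing error in operator norm. We show that selection nevertheless has an effect of order one on the lowest modes.

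\begin{theorem}\label{t3}
Let the strategies be Gaussian.

(i) Fix any $N$, $S$, $\epsilon>0$ and positive supplies. Condition on the equilibrium data $(B,n,h)$, with $K\ge3$. Let the columns of $Q$ be an orthonormal basis of $\{n_B,\one\}^\perp\subset\mathbb R^K$, chosen as a function of $n_B$. Then, exactly,
\begin{equation}
Q^T\big(AA^T/v+x_Bx_B^T\big)Q\ \sim\ \cW_{K-2}(N+2).
\label{exact}
\end{equation}

(ii) Assume (\ref{shield}), and let $\epsilon\to0$ before $N\to\infty$. Then $K=N$ w.h.p. For each fixed $k$, the vector $N^2(\lambda_1,\dots,\lambda_k)$ has the same limit law as $N$ times the $k$ smallest eigenvalues of $\cW_N(N+2)$. In particular, for all $t>0$,
\begin{equation}
\tfrac16\,t^{3/2}e^{-t/2}\le\lim_{N\to\infty}\Prob(N^2\lambda_1\le t)\le\tfrac16\,t^{3/2}.
\label{tail}
\end{equation}
\end{theorem}

For a square Wishart matrix the corresponding probability is $1-e^{-t/2-\sqrt t}\simeq\sqrt t$, and this law is universal for i.i.d.\ entries with enough moments \cite{ETV}. The selected community lies outside that class. It is much less likely to have an anomalously soft mode.

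\emph{Proof of (i).} Write $n$ for $n_B$, and put $y=(h-\one)/\epsilon$, which is a function of $T=A^Tn$. By (\ref{kkt}), the equilibrium has support $B$ when $n>0$, $Ay=x_B$, and $\sigma_\mu\cdot y\le x_\mu$ for $\mu\notin B$. Uniqueness forces the rows of $A$ to be linearly independent, so $K\le N$.

At fixed $A$, the map $n\mapsto x_B=Ay$ has derivative $-AWA^T/\epsilon$. This is negative definite, so the map is injective on the convex set $\{n>0,\,A^Tn>0\}$. We change variables from $x_B$ to $n$ and integrate out the extinct species. The joint density of $(A,n)$ is then proportional to
\begin{equation}
\det(AWA^T)\,\exp\Big[-\frac1{2v}\sum_{\mu,i}(A_{\mu i}-p)^2-\frac{|Ay|^2}2\Big]\,P(y)^{S-K},
\label{dens}
\end{equation}
where $P(y)$ is the probability that a fresh species satisfies $\sigma_\mu\cdot y\le x_\mu$.

Complete $n/|n|$ and $Q$ to an orthogonal matrix $O=(n/|n|,\,o_2,\,Q)$. The first row of $O^TA$ is $T/|n|$. Conditioning on $(n,h)$ fixes this row, together with $y$ and $W$. Put
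\[
\Omega=\mathrm{Id}/v+yy^T,\qquad Y=Q^TA\,\Omega^{1/2}.
\]
Because $Q^T\one=0$, the exponential in (\ref{dens}) is $e^{-\Tr YY^T/2}$ times a function of the first two rows of $O^TA$.

Write $Y=M^{1/2}V$ with $M=YY^T$. Under the Gaussian weight, $M\sim\cW_{K-2}(N)$ and $V$ is independent of $M$. The determinant in (\ref{dens}) equals $\det M$ times a function of $V$ and of the first two rows. Hence $M\sim\cW_{K-2}(N+2)$. Since $Ay=x_B$, the matrix $M$ is the left side of (\ref{exact}). $\square$

\emph{Proof of (ii). Step 1: a coercivity bound.} We claim that, w.h.p.,
\begin{equation}
\big|\big(\sigma y-p(R\cdot y)\one\big)_+\big|\ge c\sqrt N\,|y|\qquad\text{for all }y\in\mathbb R^N .
\label{coerc}
\end{equation}
Condition on $r$, and let $\hat r$ be its direction (any unit vector if $r=0$). Put $\beta=p|r|/\sqrt{vN}$, so that $\beta^2\to p\,\delta R^2/(1-p)$. For a unit vector $y=t\hat r+y'$ with $y'\perp\hat r$, the left side of (\ref{coerc}) equals
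\[
\sqrt v\max_{w\ge0,\,|w|\le1}w\cdot(\xi y'+t\,\xi\hat r-\beta t\one).
\]

Gordon's inequality \cite{Gordon} applies to a min--max, over compact sets, of $w\cdot\xi y'$ plus an independent continuous term. It bounds the lower tail by twice the one obtained on replacing $w\cdot\xi y'$ with $|y'|\,\zeta\cdot w+|w|\,\zeta'\cdot y'$, where $\zeta,\zeta'$ are independent standard Gaussian vectors. We apply it for each sign of $t$. After the replacement, the maximum over $w$ is at least
\[
\big|\big(\sqrt{1-t^2}\,\zeta+t\,\xi\hat r-\beta t\one\big)_+\big|-\sqrt{1-t^2}\,|\zeta'|
=\sqrt N\Big[\sqrt{\alpha I(\beta t)}-\sqrt{1-t^2}+o(1)\Big],
\]
uniformly in $t$. The function $I$ is convex, with $I'=-2J$. With $j=\alpha J(z_0)$ we have $\alpha I(z_0)=1-jz_0$, so the tangent at $z_0$ gives
\[
\alpha I(\beta t)+t^2\ge1+j(z_0-2\beta t)+t^2\ge1+j(z_0-j\beta^2).
\]
By (\ref{shield}), the limit of the right side exceeds one. This proves (\ref{coerc}).

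\emph{Step 2: the limit $\epsilon\to0$.} By (\ref{coerc}), no $y$ satisfies both $\sigma y\le0$ and $R\cdot y>0$. Farkas' lemma, used as in Ref.~\cite{LE}, shows that the set $\{n\ge0:\sigma^Tn=R\}$ is nonempty. All row sums of $\sigma$ exceed $pN/2$ w.h.p., so $\sum_\mu n_\mu\le C$ on this set. Since $|\Pi R|\le C$, Lemma~\ref{l1} with $B_0=\emptyset$ gives $|n|\le C/\sqrt N$ there.

Minimize $x\cdot n$ over this set. The linear program is almost surely nondegenerate. Its solution has a support $B$ of size $N$, and the dual solution $y=A^{-1}x_B$ satisfies $\sigma y\le x$. Moreover $|R\cdot y|=|x\cdot n|\le C$, so (\ref{coerc}) gives $|y|\le C$.

For all sufficiently small $\epsilon$, the choice $h=\one+\epsilon y$, $T_i=R_i/h_i$, $n_B=A^{-T}T$ satisfies (\ref{kkt}). It is therefore the equilibrium, with $K=N$ and with $A$ independent of $\epsilon$. Choose a deterministic $\epsilon_N$ so small that w.h.p.\ this description holds and
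\[
|n|\le C/\sqrt N,\qquad|T|\ge c\sqrt N,\qquad|y|\le C,\qquad\|W-\mathrm{Id}\|=o(1).
\]
We use (\ref{dens}) at $\epsilon_N$, conditionally on such data $(B,n,h)$.

\emph{Step 3: the lowest singular values.} Let $b_1,b_2$ be the first two rows of $O^TA\Omega^{1/2}$, and let $b_2^\perp$ be the part of $b_2$ orthogonal to $b_1$. There is an orthogonal matrix $O'$, depending only on $b_1$ and $b_2$, such that
\[
O^TA\,\Omega^{1/2}O'=\begin{pmatrix}\Gamma&0\\Y_1&Y_2\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}|b_1|&0\\b_1\cdot b_2/|b_1|&|b_2^\perp|\end{pmatrix}.
\]
Since $A$ is square, the determinant in (\ref{dens}) is proportional to $|b_2^\perp|^2(\det Y_2)^2$. The variables $b_2$, $Y_1$ and $Y_2$ are therefore independent, with the following laws:
\begin{itemize}
\item $b_2$ is a shifted standard Gaussian vector, reweighted by $|b_2^\perp|^2$.
\item $Y_1$ is a standard Gaussian $(N-2)\times2$ matrix.
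\item $Y_2$ is square, and $Y_2^TY_2\sim\cW_{N-2}(N)$.
\end{itemize}

Both the shift and the reweighting make $|b_2^\perp|$ stochastically larger, so $|b_2^\perp|\ge c\sqrt N$ w.h.p. Also $|b_1|\ge|T|/(\sqrt v|n|)\ge cN$ and $|b_2|\le\|\sigma\|\,\|\Omega^{1/2}\|\le CN$. Hence $\|\Gamma^{-1}\|\le C/\sqrt N$. Inverting,
\[
\sqrt v\,O'^TA^{-1}O=(\mathrm{Id}+\theta\hat y\hat y^T)\begin{pmatrix}\Gamma^{-1}&0\\-Y_2^{-1}Y_1\Gamma^{-1}&Y_2^{-1}\end{pmatrix}.
\]
Here $\theta=\sqrt{1+v|y|^2}-1\le C$, and the unit vector $\hat y=O'^Ty/|y|$ is independent of $Y_1$ and $Y_2$.

The inverse of a $\cW_m(k)$ matrix has mean $\mathrm{Id}/(k-m-1)$, so $\E(Y_2^TY_2)^{-1}=\mathrm{Id}$. It follows that $\E\|Y_2^{-1}Y_1\|^2\le2N$, and that $\E|u^TY_2^{-1}|^2=|u|^2$ for any fixed $u$. The right side above thus differs from $\diag(0,0,Y_2^{-1})$ by a matrix whose norm is bounded in probability.

Let $\ell_k$ be the $k$th smallest eigenvalue of $Y_2^TY_2$. Weyl's inequality for singular values gives, in probability,
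\[
(N^2\lambda_k)^{-1/2}=(1+o(1))\big[(N\ell_k)^{-1/2}+O(N^{-1/2})\big].
\]
The smallest eigenvalues of $\cW_m(m+2)$, multiplied by $m$, converge jointly in law to positive finite limits \cite{RR}. Taking $m=N-2$ proves the convergence in (ii).

Finally, by Ref.~\cite{CD}, the density of the smallest eigenvalue of $\cW_m(m+2)$ lies between $C_m\ell^{1/2}e^{-m\ell/2}$ and $C_m\ell^{1/2}$. In terms of Euler's Gamma function, $C_m=\Gamma(\frac{m+3}2)/[\sqrt2\,\Gamma(\frac m2)]\sim m^{3/2}/4$. Integrating up to $t/m$ gives (\ref{tail}). $\square$

The two powers of $\det A$ have a simple interpretation. The survivors must match the supply, $A^Tn=R$, with abundances of typical size. They must also break even, $Ay=x_B$, with $|y|$ bounded. A nearly singular $A$ makes both requirements harder to meet, and each contributes one factor $|\det A|$.

\medskip
\emph{Conclusions} -- The Wishart picture of marginal ecosystems is correct for the bulk of the Hessian spectrum. We have proved it for binary strategies in both phases, together with the equilibrium equations of Ref.~\cite{TM} and the divergence of the susceptibility predicted in Ref.~\cite{AF}. The picture needs two corrections. The relaxation rates follow (\ref{rates}), which is gapless in both phases and has a logarithmically enhanced singularity in $\cS$. And, for Gaussian strategies, selection changes the small-gap exponent of the isostatic Hessian from $1/2$ to $3/2$.

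Two points remain open. Theorem~\ref{t3} uses Gaussian strategies in an essential way. We expect (\ref{tail}) to hold for binary ones too, but have not proved it. For $\phi<1$ we have shown that $\lambda_1$ stays away from zero, but not that it converges to $\lambda_-$. It would also be interesting to know whether a similar shift of the lowest modes occurs in jammed packings, whose contacts are likewise selected by an optimization.

\begin{thebibliography}{99}
\bibitem{MacArthur} R. MacArthur, PNAS \textbf{64}, 1369 (1969).
\bibitem{TM} M. Tikhonov and R. Monasson, Phys. Rev. Lett. \textbf{118}, 048103 (2017).
\bibitem{AF} A. Altieri and S. Franz, \emph{Constraint satisfaction mechanisms for marginal stability and criticality in large ecosystems}, arXiv:1805.06412.
\bibitem{FPUZ} S. Franz, G. Parisi, P. Urbani and F. Zamponi, PNAS \textbf{112}, 14539 (2015).
\bibitem{Baron} J. W. Baron, T. J. Jewell, C. Ryder and T. Galla, Phys. Rev. Lett. \textbf{130}, 137401 (2023).
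\bibitem{LE} S. Landmann and A. Engel, arXiv:1806.11358.
\bibitem{Cui} W. Cui, R. Marsland and P. Mehta, arXiv:1904.02610.
\bibitem{Gibbs} T. Gibbs, J. Grilli, T. Rogers and S. Allesina, Phys. Rev. E \textbf{98}, 022410 (2018).
\bibitem{Stone} L. Stone, Sci. Rep. \textbf{8}, 8246 (2018).
\bibitem{Akjouj} I. Akjouj, W. Hachem, M. Ma\"ida and J. Najim, arXiv:2302.07820; W. Hachem, arXiv:2302.09847.
\bibitem{Asgari} K. Asgari, A. Montanari and B. Saeed, \emph{Local minima of the empirical risk in high dimension: General theorems and convex examples}, preprint (2025).
\bibitem{RV} M. Rudelson and R. Vershynin, Commun. Pure Appl. Math. \textbf{62}, 1707 (2009).
\bibitem{GZ} A. Guionnet and O. Zeitouni, Electron. Commun. Probab. \textbf{5}, 119 (2000).
\bibitem{MP} V. A. Marchenko and L. A. Pastur, Math. USSR Sb. \textbf{1}, 457 (1967); J. W. Silverstein and Z. D. Bai, J. Multivariate Anal. \textbf{54}, 175 (1995).
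\bibitem{BM} M. Bayati and A. Montanari, IEEE Trans. Inf. Theory \textbf{58}, 1997 (2012).
\bibitem{Bolthausen} E. Bolthausen, Commun. Math. Phys. \textbf{325}, 333 (2014).
\bibitem{WZF} T. Wang, X. Zhong and Z. Fan, Ann. Appl. Probab. \textbf{34}, 3943 (2024).
\bibitem{SC} J. W. Silverstein and S.-I. Choi, J. Multivariate Anal. \textbf{54}, 295 (1995).
\bibitem{Miles} R. E. Miles, Adv. Appl. Probab. \textbf{3}, 353 (1971).
\bibitem{ZL} J. Zhang and S. Li, \emph{State evolution and universality of iterated linear programs for the binary perceptron}, arXiv:2611.04294, Sec.~5.
\bibitem{ETV} A. Edelman, SIAM J. Matrix Anal. Appl. \textbf{9}, 543 (1988); T. Tao and V. Vu, Geom. Funct. Anal. \textbf{20}, 260 (2010).
\bibitem{Gordon} Y. Gordon, Israel J. Math. \textbf{50}, 265 (1985); in the form given by C. Thrampoulidis, S. Oymak and B. Hassibi, Proc. Mach. Learn. Res. \textbf{40}, 1683 (2015).
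\bibitem{RR} J. A. Ram\'irez and B. Rider, Commun. Math. Phys. \textbf{288}, 887 (2009).
\bibitem{CD} Z. Chen and J. J. Dongarra, SIAM J. Matrix Anal. Appl. \textbf{27}, 603 (2005), Lemma 3.3.
\end{thebibliography}

\end{document}
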